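\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\title[A short proof of Lynch's convexity estimate]{A short proof of the convexity estimate for hypersurfaces moving by concave curvature functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lynch proved that compact $k$-convex hypersurfaces are almost convex wherever their curvature is large, when they move by certain concave speeds lying between the mean and the $k$-harmonic mean of the principal curvatures. We give a short, self-contained proof of this theorem. It uses one twice differentiable pinching function, one integral estimate, and a maximum principle of Alexandrov--Bakelman--Pucci type. It needs no cylindrical estimate, nonsmooth analysis, Sobolev inequality or iteration.
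\end{abstract}

\maketitle

\section{Introduction}

A compact hypersurface of $\R^{n+1}$ which moves inwards with speed given by its curvature typically becomes singular, and a first step towards describing the singularity is to show that it is convex. For mean-convex solutions of mean curvature flow this is the convexity estimate of Huisken--Sinestrari \cite{HS99}; see also White \cite{Whi03}. Andrews--Langford--McCoy \cite{ALM14} extended it to speeds which are convex functions of the principal curvatures $\lambda_1\leq\dots\leq\lambda_n$.

Concave speeds are harder to treat, but they can preserve strict $k$-convexity, $\lambda_1+\dots+\lambda_k>0$, even in a curved background. This was exploited by Andrews \cite{And94b} for $k=1$ and by Brendle--Huisken \cite{BH17} for $k=2$. In the latter case convexity of singularities follows from a cylindrical estimate. For $k\geq3$ the cylindrical estimates of Langford--Lynch \cite{LL20} give only $(k-1)$-convexity.

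To get past this, Lynch \cite{Lyn22} introduced the speeds
\[
\gamma_{k,\rho}(\lambda):=\Bigg(\sum_{i_1<\dots<i_k}\frac{\rho}{\lambda_{i_1}+\dots+\lambda_{i_k}}+\frac{1-\rho}{\lambda_1+\dots+\lambda_n}\Bigg)^{-1},\qquad \rho\in(0,1].
\]
Let $M$ be a compact $n$-manifold without boundary. By a compact solution of
\begin{equation}\label{eq:flow}
\partial_tF=-G_{k,\rho}\,\nu,\qquad G_{k,\rho}:=\gamma_{k,\rho}(\lambda),
\end{equation}
we mean a smooth family of strictly $k$-convex immersions $F:M\times[0,T)\to\R^{n+1}$, with unit normal $\nu$, satisfying this equation. We denote the hypersurface at time $t$ by $M_t$. Our purpose is to give a simpler proof of the main theorem of \cite{Lyn22}.

\begin{theorem}[Lynch]\label{thm:main}
For $n\geq4$ and $3\leq k\leq n-1$ there exists $\rho_0=\rho_0(n,k)\in(0,1)$ such that, if $0<\rho\leq\rho_0$, every compact solution of \eqref{eq:flow} satisfies
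\[
\lambda_1\geq-\varepsilon G_{k,\rho}-C_\varepsilon\qquad\text{on }M\times[0,T)
\]
for every $\varepsilon>0$, where $C_\varepsilon$ depends only on $\varepsilon$, $n$, $k$, $\rho$ and $M_0$.
\end{theorem}

The original proof has two stages. A Stampacchia iteration, based on the Michael--Simon Sobolev inequality, first gives a cylindrical estimate. A second iteration is then applied to a Lipschitz quantity built from $\lambda_1$ and the cylindrical estimate. Its evolution is computed with support functions and converted to weak form using Alexandrov's theorem on semiconvex functions. The later local version of the theorem due to Langford--McCoy \cite{LM25} also passes through a cylindrical estimate and Stampacchia iteration. Lynch also sketches an extension to Riemannian backgrounds, which we do not address.

\subsection{Outline}
We simplify the proof in three ways. Write $A$ for the Weingarten map, $G$ for the speed, and $W:=A/G$.

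First, we replace $\lambda_1$ by the sum of the cubes of the negative parts of the eigenvalues of $W$. This function is $C^2$, so all of our computations are classical. In Section~\ref{sec:negative} we show that, for small $\rho$, it is a subsolution of a parabolic equation wherever $A$ lies in a cone determined by $n$ and $k$.

Second, we do not prove beforehand that $A$ enters this cone. Instead we add a steep exponential of $H/G$, where $H$ is the mean curvature, whose gradient term dominates outside the cone. The result is a function $f$ which is a strict subsolution everywhere and is negative on cylinders.

Third, there is no iteration. Simons' identity gives an integral bound for $f$ in Section~\ref{sec:integral}, and in Section~\ref{sec:proof} this becomes a pointwise bound in one step, by a maximum principle proved in Section~\ref{sec:prelim}. Because the position vector solves a linear heat equation along the flow, this maximum principle contains no curvature error term. The only other ingredient is the preserved pinching of Section~\ref{sec:parabolic}.

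Several of the underlying ideas are borrowed. It is Lynch's insight that $\rho$ need only be small relative to a fixed cone, where the Codazzi equations let a good gradient term of the kind found by Andrews \cite{And07} absorb the bad one. Lemma~\ref{lem:negative} is a $C^2$ version of his computation. Pinching functions formed by summing a convex function over the normalised principal curvatures were used for convex speeds in \cite{ALM14}. The integral estimate follows Huisken \cite{Hui84}, with Simons' identity used as in \cite{BH17}. The maximum principle adapts the estimate of Krylov \cite{Kry76} and Tso \cite{Tso85} to a moving hypersurface, using the map $\nabla u+s\nu$ from Brendle's proof of the isoperimetric inequality \cite{Bre21}. We prove all of these steps. Apart from calculus, we take for granted only the standard identities \eqref{eq:simons} and \eqref{eq:evol} and the Codazzi equations.

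\section{Notation and preliminary results}\label{sec:prelim}

Fix $n$ and $k$ as in Theorem~\ref{thm:main}, a number $\rho\in(0,1)$, and a compact solution $F$ of \eqref{eq:flow}. We abbreviate $\gamma=\gamma_{k,\rho}$ and $G=G_{k,\rho}$, and write $x_\pm:=\max\{\pm x,0\}$. Our sign convention is $A=d\nu$, so that $\nabla^2F=-A\nu$. Components refer to orthonormal frames, and the induced measure is $\mu_t$. By the Codazzi equations $\nabla A$ is totally symmetric, and Simons' identity reads
\begin{equation}\label{eq:simons}
\Delta A-\nabla^2H=HA^2-|A|^2A.
\end{equation}

\subsection{Functions of symmetric matrices}
If $\phi$ is a function of a symmetric matrix $X$, we denote its first and second derivatives by $\dot\phi(B)=\dot\phi^{ij}B_{ij}$ and $\ddot\phi(B,B')$. If $\phi$ depends only on the eigenvalues $x_1,\dots,x_n$ and $X$ is diagonal, then $\dot\phi^{ij}$ is diagonal, with entries denoted $\dot\phi^i$.

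For $\psi\in C^2(\R)$ the function $\phi(X)=\sum_i\psi(x_i)$ is of class $C^2$, and at a diagonal matrix
\begin{equation}\label{eq:spectral}
\dot\phi(B)=\sum_i\psi'(x_i)B_{ii},\qquad
\ddot\phi(B,B)=\sum_{i,j}\psi'[x_i,x_j]B_{ij}^2.
\end{equation}
Here $\psi'[x,y]:=(\psi'(x)-\psi'(y))/(x-y)$ and $\psi'[x,x]:=\psi''(x)$. For polynomials these standard formulae follow by expanding $\tr(X+sB)^m$. They show that if polynomials converge to $\psi$ locally in $C^2$, then the corresponding functions $\phi$ also converge locally in $C^2$, which gives the general case.

\subsection{Algebraic properties of the speed}
Let $\Gamma$ be the open cone of symmetric matrices with eigenvalues $x_1\leq\dots\leq x_n$ satisfying $x_1+\dots+x_k>0$. We regard $\gamma$ as a function on $\Gamma$, and write
\begin{equation}\label{eq:theta}
\gamma(X)=\frac{\tr X}{1-\rho+\rho\,\theta(X)},\qquad
\theta(X):=\sum_{i_1<\dots<i_k}\frac{\tr X}{x_{i_1}+\dots+x_{i_k}}.
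\end{equation}
The function $\theta$ is scale invariant and independent of $\rho$. We have $\theta\geq1$, since $0<x_1+\dots+x_k\leq\frac kn\tr X$.

As $k\leq n-1$, any $n-1$ eigenvalues of $X\in\Gamma$ have positive sum, so $x_n<\tr X$. Since also $x_1>-(k-1)x_n$, we obtain $|x_i|\leq k\tr X$ for all $i$. It follows that
\[
K_a:=\{X\in\Gamma:\ 1\leq\tr X\leq a,\ \theta(X)\leq a\}
\]
is a compact subset of $\Gamma$: on it, $|x_i|\leq ka$ and every sum of $k$ eigenvalues is at least $1/a$.

The second assertion of the next lemma goes back to \cite{And94a}; see also \cite{BH17}. For a three-tensor $S$ we write $S_i$ for the matrix $(S_{ijl})_{j,l}$.

\begin{lemma}\label{lem:speed}
The functions $\theta$ and $\gamma$ are smooth on $\Gamma$. At each $X\in\Gamma$ the matrix $\dot\gamma^{ij}$ is positive definite, and $\sum_i\ddot\gamma(S_i,S_i)<0$ for every totally symmetric $S\neq0$.
\end{lemma}

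\begin{proof}
A symmetric matrix $B$ acts on $\Lambda^k\R^n$ by
\[
B^{[k]}(v_1\wedge\dots\wedge v_k):=\sum_j v_1\wedge\dots\wedge Bv_j\wedge\dots\wedge v_k.
\]
The eigenvalues of $B^{[k]}$ are the sums of $k$ eigenvalues of $B$, and since $k\leq n-1$ they all vanish only if $B=0$. So the linear map
\[
B\mapsto\hat B:=\rho^{-1}B^{[k]}\oplus(1-\rho)^{-1}\tr B
\]
is injective. For $X\in\Gamma$ the matrix $\hat X$ is positive definite, $\theta=\tr X\cdot\tr\big((X^{[k]})^{-1}\big)$, and $1/\gamma=\tr(\hat X^{-1})$. This proves smoothness, and differentiating gives
\[
\dot\gamma(B)=\gamma^2\tr(\hat X^{-1}\hat B\hat X^{-1}),\qquad
\ddot\gamma(B,B)=2\gamma^{-1}\dot\gamma(B)^2-2\gamma^2|\hat X^{-1/2}\hat B\hat X^{-1}|^2.
\]
If $B\geq0$ is nonzero then so is $\hat B$, and $\dot\gamma(B)>0$. Thus $\dot\gamma^{ij}$ is positive definite.

By homogeneity $\dot\gamma(X)=\gamma>0$ and $\ddot\gamma(X,\cdot)=0$. We may therefore subtract a multiple of $X$ from $B$ to arrange $\dot\gamma(B)=0$ without changing $\ddot\gamma(B,B)$. Hence $\ddot\gamma(B,B)<0$ unless $B$ is a multiple of $X$.

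If the last assertion failed, we would thus have $S_i=\xi_iX$ for some $\xi\neq0$. The symmetry $\xi_iX_{jl}=\xi_jX_{il}$ would force $X$ to have rank at most one, whereas $x_n\geq x_{n-1}\geq x_k>0$.
\end{proof}

The expression for $\gamma$ in \eqref{eq:theta} is smooth in $(\rho,X)\in[0,1]\times\Gamma$, and at $\rho=0$ it is the trace. Since $K_a$ is compact and independent of $\rho$,
\begin{equation}\label{eq:almostlinear}
|\dot\gamma^{ij}-\delta^{ij}|+|\ddot\gamma|\leq C(n,k,a)\,\rho\qquad\text{on }K_a.
\end{equation}

\subsection{Evolution equations}
Along the flow we use the scale invariant quantities
\[
W:=\frac AG,\qquad S_{ijl}:=\frac{\nabla_iA_{jl}}{G},\qquad\theta:=\theta(A)=\theta(W).
\]
From now on $\dot\gamma$ and $\ddot\gamma$ are evaluated at $W$; at $A$ these derivatives are $\dot\gamma$ and $G^{-1}\ddot\gamma$. The tensor $S$ is totally symmetric, and
\begin{equation}\label{eq:gradW}
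\nabla_lG=G\,\dot\gamma(S_l),\qquad\nabla_lW=S_l-\dot\gamma(S_l)\,W.
\end{equation}

Let $\cP:=\partial_t-\dot\gamma^{ij}\nabla_i\nabla_j$ and $|A|^2_\gamma:=\dot\gamma^{ij}A_{il}A_{lj}$. The standard evolution equations for a one-homogeneous speed \cite{And94a} are
\begin{equation}\label{eq:evol}
\partial_t\,d\mu_t=-HG\,d\mu_t,\qquad
\cP G=|A|^2_\gamma G,\qquad
\cP A_{ij}=|A|_\gamma^2A_{ij}+G\,\ddot\gamma(S_i,S_j).
\end{equation}
In the last equation $\partial_t$ acts on $A$ as an endomorphism or, equivalently, on its components in an orthonormal frame satisfying $\partial_te_i=GA(e_i)$.

Define $\cD u:=\cP u-2G^{-1}\dot\gamma^{ij}\nabla_iG\,\nabla_ju$. The product rule gives
\begin{equation}\label{eq:product}
\cP(Gu)=G\,\cD u+|A|_\gamma^2\,Gu,
\end{equation}
and applying this to $A=GW$ we obtain
\begin{equation}\label{eq:W}
\cD W_{ij}=\ddot\gamma(S_i,S_j).
\end{equation}

\subsection{A maximum principle}
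The following estimate takes the place of Stampacchia iteration.

\begin{proposition}\label{prop:abp}
Suppose $M_0$ lies in a ball of radius $R$. Then every $u\in C^2(M\times[0,T))$ satisfies
\[
\sup_{M\times[0,T)}u\leq\max_{M_0}u+C(n)\bigg(R^n\int_0^T\!\!\int_{M_t}\frac{(\cP u)_+^{n+1}}{\det\dot\gamma}\,d\mu_t\,dt\bigg)^{\frac1{n+1}}.
\]
\end{proposition}

\begin{proof}
Centre the ball at the origin. Euler's identity $\dot\gamma^{ij}A_{ij}=G$ gives $\cP F=0$, so $\cP|F|^2=-2\tr\dot\gamma<0$, and $|F|\leq R$ at all times. We may assume $\max_{M_0}u=0$. Let $(x_0,t_0)$ be any point at which $u=4m>0$. We must bound $m$.

Define a $C^1$ map $\Psi:M\times(0,T)\times\R\to\R^{n+1}\times\R$ by
\[
\Psi(x,t,s):=(\xi,h),\qquad\xi:=\nabla u+s\nu,\qquad h:=u-\langle\xi,F\rangle,
\]
and let $\Sigma$ be the set of $(x,t,s)$ at which
\[
|s|\leq m/R,\qquad\nabla^2u+sA\leq0,\qquad\partial_tu+sG\geq0.
\]

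We claim that $\Psi(\Sigma)$ contains every $(\xi,h)$ with $|\xi|<m/R$ and $m<h<3m$. Indeed, for such a pair the function $u-\langle\xi,F\rangle$ is less than $h$ at time zero and greater than $h$ at $(x_0,t_0)$. Let $t$ be the first time at which its maximum equals $h$, and let $x$ be a maximum point. At $(x,t)$ its gradient vanishes, so $\xi=\nabla u+s\nu$ with $s=\langle\xi,\nu\rangle$. Its Hessian $\nabla^2u+sA$ is nonpositive, and its time derivative $\partial_tu+sG$ is nonnegative. This proves the claim.

Next we compute the Jacobian $J$ of $\Psi$ with respect to $d\mu_t\,dt\,ds$. We have
\[
dh+\langle F,d\xi\rangle=du-\langle\xi,dF\rangle=(\partial_tu+sG)\,dt.
\]
Moreover $\partial_s\xi=\nu$, and the tangential part of the spatial derivative of $\xi$ is $\nabla^2u+sA$. Therefore, on $\Sigma$,
\[
|J|=(\partial_tu+sG)\det(-\nabla^2u-sA).
\]
Apply the arithmetic-geometric mean inequality to $\partial_tu+sG$ and the $n$ eigenvalues of $\dot\gamma^{1/2}(-\nabla^2u-sA)\dot\gamma^{1/2}$. These numbers are nonnegative on $\Sigma$, and their sum is
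\[
\partial_tu+sG-\dot\gamma^{ij}(\nabla_i\nabla_ju+sA_{ij})=\cP u.
\]
Thus $|J|\det\dot\gamma\leq(\cP u)_+^{n+1}$ on $\Sigma$. By the claim and the area formula,
\[
2m\,|B_1^{n+1}|\Big(\frac mR\Big)^{n+1}\leq\int_\Sigma|J|\leq\frac{2m}R\int_0^T\!\!\int_{M_t}\frac{(\cP u)_+^{n+1}}{\det\dot\gamma}\,d\mu_t\,dt,
\]
which is the required bound for $m$.
\end{proof}

\section{Uniform parabolicity}\label{sec:parabolic}

By \eqref{eq:theta} we have $\tr W=1-\rho+\rho\theta\in[1,\theta]$. Consequently,
\begin{equation}\label{eq:inK}
W\in K_a\qquad\text{wherever }\theta\leq a.
\end{equation}
As in \cite{And94a,Lyn22}, the concavity of the speed preserves such a bound.

\begin{lemma}\label{lem:parabolic}
Let $\bar\theta:=\max_{M_0}\theta$. Then $W\in K_{\bar\theta}$ on $M\times[0,T)$, and there are positive constants $c_0$ and $C$, depending only on $n$, $k$, $\rho$ and $\bar\theta$, such that
\begin{gather*}
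\cD\theta\leq-c_0|S|^2,\qquad C^{-1}\delta^{ij}\leq\dot\gamma^{ij}\leq C\delta^{ij},\qquad|\ddot\gamma|\leq C,\\
|A|\leq CG,\qquad G^{-1}|\nabla G|+|\nabla W|\leq C|S|.
\end{gather*}
\end{lemma}

\begin{proof}
The trace of \eqref{eq:W} is $\rho\,\cD\theta=\sum_i\ddot\gamma(S_i,S_i)$, which is nonpositive by Lemma~\ref{lem:speed}. So $\theta\leq\bar\theta$ by the usual maximum principle, and $W\in K_{\bar\theta}$ by \eqref{eq:inK}. The inequalities follow from Lemma~\ref{lem:speed}, \eqref{eq:gradW} and the compactness of $K_{\bar\theta}$.
\end{proof}

\section{The negative part of $A$}\label{sec:negative}

Let $w_i:=\lambda_i/G$ be the eigenvalues of $W$, and set
\[
\Phi:=\sum_i\psi(w_i),\qquad\psi(x):=\tfrac13x_-^3.
\]
The function $\psi$ is convex and $C^2$, with $\psi'(x)=-x_-^2$. We have $\psi'[x,y]\geq0$ for all $x$ and $y$, and
\begin{equation}\label{eq:divided}
\psi'[x,y]\geq\frac{x^2}{|x|+|y|}\qquad\text{if }x<0.
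\end{equation}
Indeed, equality holds for $y\geq0$, while for $y<0$ the left-hand side is $|x|+|y|$.

In this section we work in a frame which diagonalises $W$ at the point in question, and we display all sums. By \eqref{eq:spectral}, \eqref{eq:W} and the chain rule,
\begin{equation}\label{eq:Phi}
\cD\Phi=-\sum_{i:\,w_i<0}w_i^2\,\ddot\gamma(S_i,S_i)-\sum_{i,j,l}\dot\gamma^l\,\psi'[w_i,w_j]\,(\nabla_lW_{ij})^2.
\end{equation}
The first term is unfavourable and the second is favourable. We compare them in the region where $\theta$ is at most
\[
\theta_*:=n\binom nk+1.
\]
This is the only step at which $\rho$ has to be small.

\begin{lemma}\label{lem:negative}
There is a constant $\rho_0=\rho_0(n,k)\in(0,1)$ such that, if $\rho\leq\rho_0$, then $\cD\Phi\leq0$ wherever $\theta\leq\theta_*$.
\end{lemma}

\begin{proof}
At such a point $W\in K_{\theta_*}$, so $|w_j|\leq k\theta_*$ for all $j$. By \eqref{eq:almostlinear} we have $|\ddot\gamma(B,B)|\leq C_1\rho|B|^2$ with $C_1=C_1(n,k)$, and we may take $\rho_0$ so small that $\frac12\leq\dot\gamma^l\leq2$. Put $N_i:=\sum_{j,l}(\nabla_lW_{ij})^2$. In the last sum of \eqref{eq:Phi}, discard the terms with $w_i\geq0$ and apply \eqref{eq:divided} to the others. This gives
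\begin{equation}\label{eq:compare}
\cD\Phi\leq\sum_{i:\,w_i<0}w_i^2\bigg(C_1\rho|S_i|^2-\frac{N_i}{4k\theta_*}\bigg).
\end{equation}

Fix $i$ with $w_i<0$. If $j\neq i$ then $W_{ij}=0$, so \eqref{eq:gradW} and the symmetry of $S$ give $S_{ijl}=\nabla_lW_{ij}$ for all $l$. Hence every entry of the symmetric matrix $S_i$ other than $S_{iii}$ has absolute value at most $\sqrt{N_i}$. For the remaining entry, \eqref{eq:gradW} gives
\[
(1+|w_i|\dot\gamma^i)\,S_{iii}=\nabla_iW_{ii}-|w_i|\sum_{j\neq i}\dot\gamma^jS_{ijj},
\]
so $|S_{iii}|\leq(1+2nk\theta_*)\sqrt{N_i}$. Therefore $|S_i|^2\leq C_2N_i$ with $C_2=C_2(n,k)$. The right-hand side of \eqref{eq:compare} is then nonpositive once $4k\theta_*C_1C_2\rho_0\leq1$.
\end{proof}

\subsection{A pinching quantity}
From now on we assume $\rho\leq\rho_0$ and fix $\delta>0$. The letters $c$ and $C$ denote positive constants depending only on $n$, $k$, $\rho$, $\delta$ and $M_0$. For a constant $\Lambda>0$ to be chosen, define
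\[
f:=\Phi+e^{\Lambda(\theta-\theta_*)}-\delta,\qquad Y:=(\tr W)W^2-|W|^2W.
\]
The function $f$ is $C^2$ on $M\times[0,T)$, and the right-hand side of Simons' identity \eqref{eq:simons} is $G^3Y$.

\begin{proposition}\label{prop:f}
There is a choice of $\Lambda=\Lambda(n,k,\rho,\delta,M_0)$ for which
\[
f\leq C\quad\text{and}\quad\cD f\leq-c|S|^2\quad\text{on }M\times[0,T),
\]
and $|Y|\geq c$ wherever $f\geq0$.
\end{proposition}

\begin{proof}
By \eqref{eq:Phi} and Lemma~\ref{lem:parabolic} we have $\cD\Phi\leq C_0|S|^2$ everywhere, with $C_0$ independent of $\Lambda$. Since the exponential is convex and increasing, the same lemma gives
\[
\cD f\leq\cD\Phi-c_0\Lambda e^{\Lambda(\theta-\theta_*)}|S|^2.
\]
Choose $\Lambda$ so that $c_0\Lambda\geq C_0+1$ and $e^{-\Lambda}<\delta$. Where $\theta\geq\theta_*$ we obtain $\cD f\leq-|S|^2$. Where $\theta\leq\theta_*$, Lemma~\ref{lem:negative} gives $\cD f\leq-c_0\Lambda e^{-\Lambda\theta_*}|S|^2$.

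Now regard $f$ and $Y$ as continuous functions of a matrix $W$ in the compact set $K_{\bar\theta}$. Then $f$ is bounded, and it remains to show that $Y=0$ implies $f<0$. If $Y=0$, each $w_i$ equals $0$ or $r:=|W|^2/\tr W>0$, so $\Phi=0$ and $\tr W\leq nr$. Every sum of $k$ eigenvalues is positive, hence at least $r$. Thus $\theta\leq n\binom nk=\theta_*-1$, and $f\leq e^{-\Lambda}-\delta<0$.
\end{proof}

\section{An integral estimate}\label{sec:integral}

\begin{proposition}\label{prop:integral}
Let $q:=3n+1$. There is an exponent $p=p(n,k,\rho,\delta,M_0)\geq3$ such that
\[
\int_0^T\!\!\int_{M_t}f_+^pG^{q+2}\,d\mu_t\,dt\leq\int_{M_0}f_+^pG^q\,d\mu_0.
\]
\end{proposition}

\begin{proof}
Let $p\geq3$. In this proof all integrals are over $M_t$, and $c$ and $C$ are independent of $p$. Set
\[
D:=\int G^q\big(p^2f_+^{p-2}|\nabla f|^2+pf_+^p|S|^2\big),\qquad
E:=\int G^q\big(pf_+^{p-1}|\nabla f||S|+f_+^p|S|^2\big).
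\]
Young's inequality gives $E\leq2p^{-1/2}D$. We will show that the good terms control $D$, while every other term is at most $CE$.

The tensors $Y$ and $\dot\gamma$ are smooth functions of $W$. So if $Z$ denotes either of them, Lemma~\ref{lem:parabolic} gives $|Z|\leq C$ and $|\nabla Z|\leq C|S|$, and therefore
\begin{equation}\label{eq:errors}
|\nabla(G^qZ)|\leq CG^q|S|,\qquad\int|\nabla(f_+^pG^{q-1}Z)|\,|\nabla A|\leq CE.
\end{equation}

Since $|Y|\geq c$ where $f\geq0$, Simons' identity and an integration by parts yield
\begin{equation}\label{eq:poincare}
c\int f_+^pG^{q+2}\leq\int f_+^pG^{q+2}|Y|^2=\int f_+^pG^{q-1}\langle Y,\Delta A-\nabla^2H\rangle\leq CE.
\end{equation}

Next, because $HG>0$, the measure is decreasing, and so
\[
\frac d{dt}\int f_+^pG^q\leq p\int f_+^{p-1}G^q\,\partial_tf+q\int f_+^pG^{q-1}\,\partial_tG.
\]
By Proposition~\ref{prop:f} we have $\partial_tf\leq\dot\gamma^{ij}\nabla_i\nabla_jf+C|S||\nabla f|-c|S|^2$. We integrate by parts, using \eqref{eq:errors}, to obtain
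\begin{align*}
p\int f_+^{p-1}G^q\,\partial_tf&\leq-\int G^q\big(p(p-1)f_+^{p-2}\dot\gamma^{ij}\nabla_if\nabla_jf+cpf_+^{p-1}|S|^2\big)+CE\\
&\leq-cD+CE,
\end{align*}
where the last step uses uniform ellipticity and $f\leq C$. Similarly $\partial_tG\leq\dot\gamma^{ij}\nabla_i\nabla_jG+CG^3$ and $|\nabla G|\leq C|\nabla A|$, so integrating by parts and using \eqref{eq:errors} and \eqref{eq:poincare} gives
\[
q\int f_+^pG^{q-1}\,\partial_tG\leq CE+C\int f_+^pG^{q+2}\leq CE.
\]

Combining these inequalities, and using \eqref{eq:poincare} once more, we arrive at
\[
\frac d{dt}\int f_+^pG^q+\int f_+^pG^{q+2}\leq-cD+CE\leq(2Cp^{-1/2}-c)D.
\]
We fix $p$ so large that $2Cp^{-1/2}\leq c$, and integrate in time.
\end{proof}

\section{Proof of the convexity estimate}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho_0$ be the constant of Lemma~\ref{lem:negative}. Given $\varepsilon>0$, take $\delta:=\varepsilon^3/6$, and let $f$ and $p$ be as in Propositions~\ref{prop:f} and~\ref{prop:integral}. Consider the $C^2$ function
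\[
u:=f_+^pG.
\]
Since $\cD f\leq0$ and $x\mapsto x_+^p$ is convex and nondecreasing, $\cD(f_+^p)\leq0$. By \eqref{eq:product} it follows that $\cP u\leq|A|_\gamma^2u\leq Cf_+^pG^3$. As $f$ is bounded, Proposition~\ref{prop:integral} gives
\[
\int_0^T\!\!\int_{M_t}(\cP u)_+^{n+1}\,d\mu_t\,dt\leq C\int_0^T\!\!\int_{M_t}f_+^pG^{3n+3}\,d\mu_t\,dt\leq C.
\]
Lemma~\ref{lem:parabolic} bounds $\det\dot\gamma$ from below, so Proposition~\ref{prop:abp} shows that
\[
f_+^pG\leq C\qquad\text{on }M\times[0,T).
\]

At a point where $\lambda_1<-\varepsilon G$ we have $\Phi\geq\varepsilon^3/3$, and hence $f\geq\delta$. At this point $G\leq C\delta^{-p}$, and since $|A|\leq CG$ we conclude that $\lambda_1\geq-C_\varepsilon$, with $C_\varepsilon$ depending only on $\varepsilon$, $n$, $k$, $\rho$ and $M_0$. At every other point $\lambda_1\geq-\varepsilon G$. In both cases $\lambda_1\geq-\varepsilon G-C_\varepsilon$.
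\end{proof}

\begin{thebibliography}{And94b}

\bibitem[ALM14]{ALM14}
B.~Andrews, M.~Langford and J.~McCoy, \emph{Convexity estimates for hypersurfaces moving by convex curvature functions}, Anal. PDE \textbf{7} (2014), 407--433.

\bibitem[And94a]{And94a}
B.~Andrews, \emph{Contraction of convex hypersurfaces in Euclidean space}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 151--171.

\bibitem[And94b]{And94b}
B.~Andrews, \emph{Contraction of convex hypersurfaces in Riemannian spaces}, J. Differential Geom. \textbf{39} (1994), 407--431.

\bibitem[And07]{And07}
B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem[BH17]{BH17}
S.~Brendle and G.~Huisken, \emph{A fully nonlinear flow for two-convex hypersurfaces in Riemannian manifolds}, Invent. Math. \textbf{210} (2017), 559--613.

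\bibitem[Bre21]{Bre21}
S.~Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. \textbf{34} (2021), 595--603.

\bibitem[HS99]{HS99}
G.~Huisken and C.~Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. \textbf{183} (1999), 45--70.

\bibitem[Hui84]{Hui84}
G.~Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem[Kry76]{Kry76}
N.~V.~Krylov, \emph{Sequences of convex functions, and estimates of the maximum of the solution of a parabolic equation}, Sibirsk. Mat. Zh. \textbf{17} (1976), 290--303.

\bibitem[LL20]{LL20}
M.~Langford and S.~Lynch, \emph{Sharp one-sided curvature estimates for fully nonlinear curvature flows and applications to ancient solutions}, J. Reine Angew. Math. \textbf{765} (2020), 1--33.

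\bibitem[LM25]{LM25}
M.~Langford and J.~McCoy, \emph{Local umbilic, convexity and cylindrical estimates for fully nonlinear curvature flows}, arXiv:2510.12037.

\bibitem[Lyn22]{Lyn22}
S.~Lynch, \emph{Convexity estimates for hypersurfaces moving by concave curvature functions}, Duke Math. J. \textbf{171} (2022), 2047--2088; arXiv:2007.07791.

\bibitem[Tso85]{Tso85}
K.~Tso, \emph{On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations \textbf{10} (1985), 543--553.

\bibitem[Whi03]{Whi03}
B.~White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. \textbf{16} (2003), 123--138.

\end{thebibliography}

\end{document}
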